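# Characterizing Variable Importance Without Extrapolation via Local Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** When predictors are dependent, marginal variable importance measures (VIMs) evaluate the model far from the data, and conditional VIMs are deflated. Zhu and Apley recently proposed VIMs based on accumulated local effects (ALE) to escape both problems. This paper determines every regular measure that escapes them. For a measure that does not extrapolate, three properties are equivalent: it is unaffected by unused correlated predictors; it can be estimated with a sample size that does not grow with the number of irrelevant predictors; and it depends only on the joint law of the predictor and its local effect. It follows that ALE plots, of every order, are the unique extension of partial dependence plots with these properties. Total effects have no such extension. No such measure agrees under independence with the total Sobol' index, permutation importance or SHAP importance, even up to a constant factor. We find the sharp range of the total index given the local effects, and show that allowing extrapolation by a distance $\delta$ reduces the best possible distortion to order $\delta^{-2}$. Finally, any measure that tracks the total index and uniformly avoids extrapolation needs exponentially many observations, even for log-concave predictors and a fully known model. Under a standard lattice assumption it cannot be computed in polynomial time for very simple models.

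**Keywords:** Variable importance; Accumulated local effects; Axiomatic characterization; Sobol' indices; Sample complexity

## 1 Introduction

A black-box model is usually summarized by importance scores and effect curves, both computed from the model $f$ and the distribution $P$ of its predictors. If the predictor of interest is independent of the others, there is little dispute about how to do this. The partial dependence (PD) plot describes its main effect. The total Sobol' index, which is half the permutation importance, describes its total effect. The difficulty lies in extending these summaries to dependent predictors.

Marginal extensions evaluate $f$ where there are no data. Conditional extensions avoid this, but they shrink toward zero as correlation grows and they need an estimate of a conditional distribution or a refitted model. Hooker, Mentch and Zhou (2021) concluded that there is no free variable importance. Zhu and Apley (2025) took the opposite position. They accumulate the local effects observed at the data points along various paths, and obtain inexpensive main effect and total effect VIMs that avoid both problems.

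Neither paper proves a statement about all methods. It has remained unclear whether ALE is one of many ways to avoid the two problems, and whether a better choice of paths could recover the usual total effect at the same low cost.

This paper answers both questions. Theorem 1 characterizes all regular measures that avoid extrapolation and deflation, and shows that they are exactly the non-extrapolating measures that are free in a statistical sense. Theorem 2 deduces that the ALE plot is unique. Theorems 3 and 4 show that the total Sobol' index is lost, and by how much. Theorems 5 and 6 show that giving up freeness to recover it has an exponential statistical cost and, conditionally, a superpolynomial computational cost. Thus the position of Zhu and Apley is correct for main effects, and that of Hooker, Mentch and Zhou is correct for calibrated total effects.

Section 2 states the properties under study, and Section 3 relates them to earlier work. Section 4 gives the characterization, Section 5 treats total effects, and Section 6 gives the complexity bounds. Section 7 concludes. All proofs are in the appendices.

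## 2 What Properties Should a Measure Possess?

Write the predictors as $X=(Z,W)$. Here $Z\in[0,1]^r$ contains the predictors of interest and $W\in\mathbb R^m$ contains the others. The case $r=1$ concerns a single predictor, and $r\ge2$ concerns an interaction. Until Section 6 we fix the law $\mu$ of $Z$ and assume it has a positive density on the cube. The number $m$ is arbitrary, and $P$ is any law with a Lebesgue density and $Z$-marginal $\mu$.

A *lower-order term* is a finite sum of bounded Borel functions of $(z,w)$, each of which is free of at least one coordinate of $z$. A *model* is a function
$$f=I[D]+h,\qquad I[D](z,w)=\int_{[0,z]}D(t,w)\,dt,$$
with $D$ bounded and Borel and $h$ a lower-order term. For $r=1$, the models are the bounded Borel functions that are uniformly Lipschitz in $z$, and $D=\partial f/\partial z$. In general $D$ is the mixed derivative in $z$.

We call $(f,P)$ an *instance*, and call it *independent* if $Z$ is independent of $W$. The *local effect* is $V=D(X)$, and the *local-effect law* $\nu$ is the joint law of $(Z,V)$. A *measure* $\theta$ assigns to each instance a point of a metric space, such as a number or a curve. We consider five properties.

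(i) *Additive invariance:* $\theta(f+h,P)=\theta(f,P)$ for every lower-order term $h$.

(ii) *Continuity:* If $D_1,D_2,\dots$ are uniformly bounded and converge to $D$ Lebesgue-almost everywhere, then $\theta(I[D_n],P)\to\theta(I[D],P)$.

(iii) *No extrapolation:* If $f=g$ holds $P$-almost surely, then $\theta(f,P)=\theta(g,P)$.

(iv) *No deflation:* Inserting into $W$ a predictor that the model does not use leaves $\theta$ unchanged, however the new predictor is related to $X$.

(v) *Free estimation:* A *padding* of an instance inserts into $W$ any number of unused predictors that are jointly independent of $X$. There are estimators $\hat\theta_n$, computed from the model and $n$ independent draws of the predictors, such that for every instance $\hat\theta_n\to\theta(f,P)$ in probability, uniformly over all paddings of that instance.

A measure satisfying (i) and (ii) is *regular*. For $r=1$, property (i) says that adding a term that does not involve $Z$ cannot change the importance of $Z$.

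Properties (iv) and (v) are our formalizations of two goals of Zhu and Apley: that correlation should not alter importance, and that neither the distribution of the predictors nor a surrogate should have to be learned. Property (v) is a weak requirement. The estimator may inspect the whole model, know $\mu$, randomize and take unlimited time. Its required sample size may depend on the instance, provided that pure noise predictors do not increase it without bound.

## 3 Review of Existing Measures and Related Results

***Marginal measures.*** PD plots (Friedman, 2001) and permutation importance (Breiman, 2001) are regular and satisfy (iv) and (v). They violate (iii). Chen et al. (2020) and Sundararajan and Najmi (2020) discuss the corresponding problem for Shapley values.

***Conditional measures.*** For $r=1$, the total index of Homma and Saltelli (1996) is
$$GS_T(f,P)=\mathbb E\,\mathrm{Var}[f(X)\mid W].$$
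It is half the conditional permutation importance (Strobl et al., 2008), computed for the model's predictions under squared loss. It is regular and satisfies (iii). It violates (iv), since an unused noisy copy of $Z$ drives it toward zero. Verdinelli and Wasserman (2024) study a decorrelated version and the difficulty of estimating it.

***Measures based on local effects.*** ALE plots (Apley and Zhu, 2020), derivative-based indices (Sobol' and Kucherenko, 2009) and the quantile-path VIM of Zhu and Apley (2025) are functions of $\nu$. Borgonovo et al. (2026) give related finite-difference indices.

***Axiomatic and impossibility results.*** The closest characterization we know is that of Leino et al. (2018). They assume that a measure depends only on the derivative on the data, is linear in $P$ and returns the coefficient of a linear model, and they obtain the average derivative. We derive the dependence on derivatives and assume no linearity, so variances and curves are covered. Bilodeau et al. (2024) prove a different kind of limitation, about what complete linear local attributions reveal of a model's behavior.

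Our lower bounds use two known devices. Hiding dependence at a fine scale is familiar from Shah and Peters (2020), and is used for Shapley importance in arXiv:2612.43029. Cutting a convex body by random caps that a sample cannot detect is the method of Eldan (2011).

## 4 Measures That Avoid Extrapolation and Deflation

### 4.1 A Motivating Example

**Example 1.** Let $Z$ be uniform on $[0,1]$, and let $W$ and $W'$ be uniform on $(-1,1)$. For an integer $k$, define the zigzag $\zeta(z)=\int_0^z(-1)^{\lfloor kt\rfloor}dt$ and the models
$$f_0=z\,\mathrm{sign}(w),\qquad f_1=\zeta(z)\,\mathrm{sign}(w').$$
With independent predictors, their total indices are $1/12$ and $1/(12k^2)$.

Now arrange that $\mathrm{sign}(W')=(-1)^{\lfloor kZ\rfloor}\mathrm{sign}(W)$, and add a predictor $B$ with $\lfloor B\rfloor=\lfloor kZ\rfloor$. Each of $W$ and $W'$ is still independent of $Z$. By (iv), each model therefore keeps its original importance. But on the new data $f_1-f_0$ is a function of $(W,W',B)$ alone. By (i) and (iii), the two importances are equal.

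### 4.2 The Characterization

The two models of Example 1 have the same local-effect law. This turns out to be the only thing that matters.

**Theorem 1.** For a regular measure $\theta$, the following are equivalent.

(a) $\theta$ satisfies (iii) and (iv).

(b) $\theta$ satisfies (iii) and (v).

(c) There is a map $\Psi$ such that $\theta(f,P)=\Psi(\nu)$ for every instance.

We call these *local-effect measures*. Statements (a) and (b) do not mention derivatives, paths or averaging. Nevertheless, each implies that everything about the instance except the law of $(Z,V)$ is irrelevant, including the values of the other predictors.

### 4.3 Uniqueness of ALE Plots

Let $q(z,u)$ be the $u$-quantile of $V$ given $Z=z$. Take a single other predictor $U$, uniform on $(0,1)$ and independent of $Z$, and the model $I[q]$. This *quantile instance* is independent and has local-effect law $\nu$. Hence a local-effect measure is determined by its values on independent instances.

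Up to lower-order terms, the PD and ALE functions of $Z$ are the following elements of $L^2(\mu)$:
$$PD(z)=\int_{[0,z]}\mathbb E[D(t,W)]\,dt,\qquad ALE(z)=\int_{[0,z]}\mathbb E[V\mid Z=t]\,dt.$$

**Theorem 2.** For every $r\ge1$, $ALE$ is the only regular measure that satisfies (iii) and (iv) and equals $PD$ on independent instances. The same holds with (v) in place of (iv).

**Remark 1.** For $r=1$ the curves may be centered instead of anchored at zero, with the same proof. None of (i), (iii) and (iv) can then be dropped. The conditional mean $\mathbb E[f(X)\mid Z=z]$ fails only (i). The PD plot fails only (iii). The curve $\mathbb E[f(X)-\mathbb E(f(X)\mid W)\mid Z=z]$ fails only (iv).

## 5 Total Effect Measures

From here on, $r=1$.

### 5.1 What Local Effects Determine About the Total Index

Define the quantile paths $g(z,u)=\int_0^zq(t,u)\,dt$ and put
$$M(\nu)=\mathrm{Var}[ALE(Z)],\qquad Q(\nu)=\int_0^1\mathrm{Var}[g(Z,u)]\,du.$$
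Both are local-effect measures. The first is the main effect VIM of Zhu and Apley. The second is their quantile-path VIM with each path centered at its own mean. By the law of total variance, it is never larger than their version, which anchors all paths at a common point.

**Theorem 3.**

(a) The values of $GS_T$ over independent instances with local-effect law $\nu$ lie in $[M(\nu),Q(\nu)]$. They include $Q(\nu)$ and every point of $(M(\nu),Q(\nu))$, already with $m=1$.

(b) Let $\theta$ be a real-valued local-effect measure and let $c,C>0$. If $\theta\le C\cdot GS_T$ on all independent instances with $m=1$, then $\theta\le CM$ on all instances. If $\theta\ge c\cdot GS_T$ on all independent instances with $m=1$, then $\theta\ge cQ$ on all instances.

(c) No local-effect measure satisfies both hypotheses of (b).

Thus $M$ and $Q$ are the best lower and upper bounds on the total index that avoid extrapolation and deflation. A measure that never overstates the total index by more than a constant factor must assign no importance to the pure interactions of Example 1. One that never understates it by more than a constant factor must overstate it without bound elsewhere. Zhu and Apley observed that quantile paths inflate importance for noisy models. Theorem 3 shows that some such inflation is unavoidable.

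**Remark 2.** With two independent predictors, let $\sigma_1^2$ and $\sigma_{12}^2$ be the Sobol' variances involving $Z$. The total index is $\sigma_1^2+\sigma_{12}^2$, the Shapley effect is $\sigma_1^2+\sigma_{12}^2/2$, and the mean squared SHAP value is $\sigma_1^2+\sigma_{12}^2/4$. Part (c) therefore also rules out agreement, up to any constant factor, with either Shapley measure.

### 5.2 Allowing Limited Extrapolation

In practice ALE uses finite differences, which leave the data by a short distance. This suggests weakening (iii) as follows.

(iii$_\delta$) If almost surely $f(z,W)=g(z,W)$ for all $z\in[0,1]$ with $|z-Z|\le\delta$, then $\theta(f,P)=\theta(g,P)$.

**Theorem 4.** Let $\mu$ be uniform and let $\delta=1/N$ for an integer $N\ge2$. Suppose $\theta$ satisfies (i), (iii$_\delta$) and (iv), and that $c\cdot GS_T\le\theta\le C\cdot GS_T$ on independent instances, with $c>0$. Then
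$$C/c\ge \delta^{-2}/96.$$
This holds even if the properties are required only for laws under which the conditional density of $Z$ given $W$ is at most $1/\delta$. Conversely,
$$\theta_\delta(f,P)=\frac1{2\delta}\,\mathbb E\int_{z\in[0,1]:\,|z-Z|\le\delta}\{f(z,W)-f(Z,W)\}^2\,dz$$
is regular, satisfies (iii$_\delta$), (iv) and (v), and obeys $\delta^2GS_T\le\theta_\delta\le4\,GS_T$ on independent instances.

On the scale of standard deviations, determining the total effect within a factor $F$ therefore requires extrapolating across a fraction of order $1/F$ of the predictor's range.

## 6 The Statistical and Computational Cost of Total Effects

One can match the total index by giving up (iv) and (v). For example, $M+GS_T(f-ALE,P)$ does not extrapolate, equals $GS_T$ on independent instances, and equals $\mathrm{Var}[f_1(Z)]$ whenever $f=f_1(z)+f_2(w)$. Theorem 1 says only that the sample size for such a measure must grow with the dimension. We now show how severe the cost is.

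In this section the law of $Z$ on $[0,1]$ is no longer fixed, and $\theta$ is real-valued. Call $\theta$ *$C$-calibrated* if $GS_T/C\le\theta\le C\cdot GS_T$ on independent instances, where $C\ge1$. Call a model *normalized* if $|f|\le2$ and $|D|\le1$. We use a uniform version of (iii), relative to a class $\mathcal P$ of laws.

(iii$^*$) For each $\varepsilon>0$ there is $\eta>0$ such that $|\theta(f,P)-\theta(g,P)|\le\varepsilon$ whenever $P\in\mathcal P$, the models are normalized, and $P(f\ne g)\le\eta$.

This says that the measure does not rely on regions where data are very rare. An estimator is *$\varepsilon$-accurate* on an instance if it is within $\varepsilon$ of $\theta$ with probability at least $0.9$. Throughout this section, set
$$\varepsilon=1/(200C),\qquad k=\lceil4C\rceil.$$

### 6.1 Log-Concave Predictors

**Theorem 5.** Let $\theta$ be $C$-calibrated, satisfy (i), and satisfy (iii$^*$) on the log-concave laws of all dimensions. There are $c>0$ and $d_0$ such that the following holds for $d\ge d_0$. An estimator that is $\varepsilon$-accurate for all log-concave laws of $d$ predictors and all normalized models needs more than $e^{cd}$ observations. This is so even with unlimited access to the model and unlimited computation.

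The theorem applies to conditional permutation importance, but also to every future method with these properties. In any fixed dimension, log-concave laws can be learned in total variation (Diakonikolas, Kane and Stewart, 2017). The bound is thus a curse of dimensionality within a learnable class.

### 6.2 Simple Models

The models used to prove Theorem 5 depend on $W$ in a complicated way. The next result uses models that depend on $W$ through one linear projection. It rests on the continuous learning with errors (CLWE) assumption.

**Assumption (CLWE).** Let $\omega$ be a uniformly random unit vector in $\mathbb R^m$, and put $\gamma=2\sqrt m$. Let $W$ and $e$ be independent, with densities proportional to $\exp(-\pi|w|^2)$ and $\exp(-\pi m^2e^2)$. Every polynomial-time algorithm has vanishing advantage in distinguishing independent draws of $(W,\ \gamma\langle\omega,W\rangle+e \bmod 1)$ from draws whose last coordinate is uniform and independent of $W$.

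Bruna et al. (2021) give a quantum reduction from worst-case lattice problems to this problem.

Let $W=(W_0,W_1)$ consist of two independent Gaussian vectors as above. For unit vectors $\omega_0,\omega_1$, put $U_i=\gamma\langle\omega_i,W_i\rangle$. Under $P_0$, let $Z$ be uniform and independent of $W$. Under $P_\omega$, let $Z=U_1-U_0+e\bmod1$. With $\varphi(t)=(-1)^{\lfloor2t\rfloor}$ and $\Phi(t)=\int_0^t\varphi$, define
$$f_0=z\,\varphi(kU_0),\qquad f_1=-\Phi\big(k(U_1-z)\big)/k. \tag{1}$$

**Theorem 6.** Assume CLWE. Let $\theta$ be $C$-calibrated, satisfy (i), and satisfy (iii$^*$) on the laws $P_0$ and $P_\omega$ of all dimensions. No polynomial-time estimator is, for all large $m$, $\varepsilon$-accurate on all the instances $(f_i,P_0)$ and $(f_i,P_\omega)$, even when it is given the weights $\omega_i$ of the model $f_i$.

## 7 Conclusions

Among regular measures, avoiding extrapolation and deflation leaves exactly the functions of the local-effect law, and these are exactly the non-extrapolating measures that can be estimated for free. This singles out ALE plots for main effects and interactions of fixed order. For total effects, the local-effect law determines the sharp bounds $M$ and $Q$, and it is natural to report both. A calibrated value between them requires extrapolation or further information about the joint distribution, and obtaining that information can be exponentially expensive.

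The results concern global measures, predictors with a density, and models that are Lipschitz in the predictors of interest. A method defined on a larger class is constrained through its restriction to this class. Categorical predictors of interest are not treated, and property (ii) excludes measures that rely on derivatives in the other predictors. Theorems 5 and 6 are worst-case statements, so they do not preclude efficient estimation under a parametric model for the predictors.

## Appendix A: Proofs of Theorems 1 and 2

By (i), we may remove the lower-order term from any model.

**Proof that (a) implies (c).** We show in three steps that instances with the same local-effect law have the same value of $\theta$.

*Step 1: simple instances.* Call an instance *simple* if $D$ takes finitely many values and, for some $K$ and every $w$, the function $D(\cdot,w)$ is constant on each dyadic cube of side $2^{-K}$. Let $(f_0,P_0)$ and $(f_1,P_1)$ be simple with the same $\nu$, and take a common $K$.

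Draw $(Z,V)\sim\nu$. Given $(Z,V)$, draw $W_0$ and $W_1$ independently from their conditional laws in the two instances. Then $(Z,W_i)\sim P_i$, and $D_0(Z,W_0)=D_1(Z,W_1)$ almost surely. The triple has the density
$$\frac{p_0(z,w_0)\,p_1(z,w_1)\,\mathbf 1\{D_0(z,w_0)=D_1(z,w_1)\}}{\rho(z,D_0(z,w_0))},$$
where $p_i$ is the density of $P_i$ and $\rho$ is the density of $\nu$ with respect to Lebesgue measure times counting measure.

Number the cubes. Let $B$ be the number of the cube containing $Z$, plus an independent uniform variable on $(0,1)$. The law $P$ of $(Z,W_0,W_1,B)$ has a density. Deleting unused predictors one at a time, (iv) gives $\theta(f_i,P)=\theta(f_i,P_i)$.

Fix a cube $E$ with lower corner $y$, and let $D_i(E,w_i)$ be the value of $D_i$ on it. Splitting each interval $[0,z_l]$ at $y_l$ shows that for $z\in E$,
$$f_i(z,w_i)=D_i(E,w_i)\prod_{l=1}^r(z_l-y_l)+h_{i,E}(z,w_i),$$
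where $h_{i,E}$ is a lower-order term. Define $h=h_{1,E}-h_{0,E}$, with $E$ the cube numbered $\lfloor B\rfloor$, and $h=0$ if there is no such cube. This is a lower-order term, and $f_0+h=f_1$ holds $P$-almost surely. By (i) and (iii), $\theta(f_0,P)=\theta(f_1,P)$.

*Step 2: finitely many values.* Suppose $D$ takes values in a finite set $\mathcal V$. Let $D_K(z,w)$ be the element of $\mathcal V$ nearest to the average of $D(\cdot,w)$ over the dyadic cube of side $2^{-K}$ containing $z$, with ties broken by a fixed rule. By Lebesgue's differentiation theorem, at almost every $(z,w)$ we have $D_K=D$ for all large $K$.

The random sequence $(D_K(X))_{K\ge1}$ therefore lies almost surely in the countable set of eventually constant sequences in $\mathcal V$. Enumerate these as $\sigma^1,\sigma^2,\dots$, and write $\sigma^j_\infty$ for their limits. Let $W^*$ be the index of the random sequence plus an independent uniform variable. The law $P^*$ of $(Z,W^*)$ has a density.

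For $K\le\infty$, put $D_K^*(z,w)=\sigma_K^{\lfloor w\rfloor}$ when $\lfloor w\rfloor$ is an index, and zero otherwise. Each $(I[D_K^*],P^*)$ is simple. For finite $K$ it has the same local-effect law as the simple instance $(I[D_K],P)$. Step 1 and two applications of (ii) give
$$\theta(I[D],P)=\lim_K\theta(I[D_K],P)=\lim_K\theta(I[D_K^*],P^*)=\theta(I[D^*_\infty],P^*).$$
The last instance is simple and has the same local-effect law as $(I[D],P)$. The conclusion of Step 1 thus extends to all finite-valued $D$.

*Step 3: general instances.* Given two instances with the same $\nu$, replace each $D_i$ by $\lfloor ND_i\rfloor/N$. The resulting instances have a common local-effect law, so Step 2 applies. Let $N\to\infty$ and use (ii). ∎

**Proof that (c) implies (a).** Property (iv) is immediate. For (iii), let $f-g$ vanish $P$-almost surely, and let $D$ be its mixed derivative. Fix $w$ and let $S=\{z:f(z,w)=g(z,w)\}$. By Fubini's theorem, it suffices to show that $D(\cdot,w)=0$ almost everywhere on $S$.

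Let $z$ be an interior point of the cube that is a density point of $S$ and a Lebesgue point of $D(\cdot,w)$. For small $\tau$, the complement of $S$ has measure less than $2^{-r}\tau^r$ in $z+[0,2\tau]^r$. Hence there is $t\in z+[0,\tau]^r$ such that all $2^r$ vertices of $t+[0,\tau]^r$ lie in $S$.

The alternating sum of $f-g$ over these vertices is zero. This sum annihilates lower-order terms, so it equals the integral of $D(\cdot,w)$ over $t+[0,\tau]^r$. Dividing by $\tau^r$ and letting $\tau\to0$ gives $D(z,w)=0$. ∎

**Proof that (b) implies (a).** Let $T$ be an unused predictor, let $P^+$ be the law of $(X,T)$, and let $P_T$ be the law of $T$. Since $P^+$ has a density, the ratio $\rho=dP^+/d(P\otimes P_T)$ exists.

Insert a block $T_1,\dots,T_N$ of unused predictors at the position of $T$. Under $P^{(0)}$, let them be independent draws from $P_T$, independent of $X$. Under $P^{(l)}$, let $(X,T_l)\sim P^+$, with the others independent as before. Then $P^{(0)}$ gives a padding of $(f,P)$, and each $P^{(l)}$ gives a padding of $(f,P^+)$. The model is the same function in all cases.

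Fix $\tau>0$. By (v), choose $n$, not depending on $N$, such that the estimator has error at most $\tau$ with probability at least $3/4$ on all paddings of both instances. Mix the $n$-sample laws of $P^{(1)},\dots,P^{(N)}$ uniformly. The likelihood ratio of this mixture to the $n$-sample law of $P^{(0)}$ is
$$\frac1N\sum_{l=1}^N\prod_{i=1}^n\rho(X_i,T_{il}).$$
Under $P^{(0)}$ and given $X_1,\dots,X_n$, the $N$ summands are independent and identically distributed with mean one. The $L^1$ law of large numbers and dominated convergence show that the ratio tends to one in $L^1$ as $N\to\infty$.

For large $N$ the total variation distance is below $1/2$. Then, with positive probability under $P^{(0)}$, the estimate is within $\tau$ of both $\theta(f,P)$ and $\theta(f,P^+)$. Since $\tau$ is arbitrary, these values are equal. ∎

**Proof that (c) implies (b).** Property (iii) was proved above. The values $V_i=D(X_i)$ are almost surely limits of difference quotients of $f$, and the law of $(Z_i,V_i)$ is unaffected by padding. It suffices to estimate $\theta$ consistently from these pairs.

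Partition $[0,1]^r$ into $J_n$ equal dyadic cubes, with $J_n\to\infty$ and $J_n/n\to0$. Let $\hat F(\cdot\mid z)$ and $\hat q(z,\cdot)$ be the empirical distribution and quantile functions of the $V_i$ in the cube containing $z$. Use a point mass at zero for an empty cube. Let $F(\cdot\mid z)$ be the true conditional distribution function.

For each $v$, the $\mu$-averages of $F(v\mid\cdot)$ over the cubes converge to it in $L^1(\mu)$, by martingale convergence. If cube $E$ contains $n_E$ observations, the expected $L^1(\mu)$ distance of $\hat F(v\mid\cdot)$ from these averages is at most
$$\sum_E\mu(E)\,\mathbb E\sqrt{2/(n_E+1)}\le\sum_E\sqrt{2\mu(E)/n}\le\sqrt{2J_n/n}.$$
Now $\int|\hat q-q|\,du=\int|\hat F-F|\,dv$, and $V$ is bounded. Hence $\hat q\to q$ in $L^1(\mu\otimes du)$ in probability.

Extend quantile functions by zero outside $0<u<1$. Passing to almost everywhere convergent subsequences, (ii) shows that $q\mapsto\theta(I[q],\mu\otimes du)$ is $L^1$-continuous on uniformly bounded sets. Therefore $\hat\theta_n=\theta(I[\hat q],\mu\otimes du)$ converges in probability to $\Psi(\nu)$. This completes the proof of Theorem 1. ∎

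**Proof of Theorem 2.** The measure $ALE$ is a function of $\nu$ and satisfies (i). It satisfies (ii) by dominated convergence, and it equals $PD$ on independent instances. By Theorem 1 it has all the stated properties.

Conversely, let $\theta$ have these properties. By Theorem 1, its value on any instance equals its value on the corresponding quantile instance. That value is
$$\int_{[0,z]}\int_0^1q(t,u)\,du\,dt=ALE(z).\qquad∎$$

## Appendix B: Proofs of Theorems 3 and 4

**Proof of Theorem 3.** If $D_n\to D$ as in (ii), then $\int|q_n-q|(z,u)\,du\le\mathbb E[|D_n-D|(X)\mid Z=z]\to0$ for almost every $z$. Hence $M$ and $Q$ are regular.

Put $\kappa(s,t)=\mathrm{Cov}(\mathbf 1\{Z>s\},\mathbf 1\{Z>t\})$. This kernel is positive semidefinite and takes values in $[0,1/4]$. A Lipschitz function $\psi$ satisfies $\psi(Z)=\psi(0)+\int\psi'(s)\mathbf 1\{Z>s\}ds$. On an independent instance we thus obtain the known representation (see, e.g., Lamboni, 2019)
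$$GS_T=\iint\kappa(s,t)\,\mathbb E[D(s,W)D(t,W)]\,ds\,dt.$$

For almost every $s$, the variable $D(s,W)$ has quantile function $q(s,\cdot)$. Replacing the expectation by the product of the means gives $M$, and positive semidefiniteness shows that $GS_T\ge M$. The Hoeffding–Fréchet inequality bounds the expectation above by $\int q(s,u)q(t,u)\,du$. Since $\kappa\ge0$, this gives $GS_T\le Q$.

For attainment, extract independent uniform variables $U',U_0,\dots,U_N$ from the binary digits of one uniform $W$. For $\lambda\in[0,1]$, set $D(z,W)=q(z,U_0)$ if $U'\le\lambda$, and $D(z,W)=q(z,U_{\lceil Nz\rceil})$ otherwise. The local-effect law is $\nu$. In the second case, covariances vanish unless $s$ and $t$ lie in the same interval of length $1/N$. Therefore
$$GS_T=\lambda Q+(1-\lambda)(M+e_N),\qquad 0\le e_N\le\|q\|_\infty^2/(4N).$$
Varying $\lambda$ and $N$ proves (a).

By Theorem 1, $\theta$ takes a single value on all instances with law $\nu$, so (b) follows from (a). For (c), let $V$ be a fair sign independent of $Z$. Then $M=0$ and $Q=\mathrm{Var}(Z)>0$, so the two conclusions of (b) conflict. ∎

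**Proof of Theorem 4.** Consider two random sign sequences indexed by the integers. With probability $1/2$, the sequence $\sigma^0$ is constant with a fair sign. Otherwise it is a uniform shift of the periodic pattern $++--$. The sequence $\sigma^1$ is a uniform shift of the periodic pattern $++++----$.

Any three consecutive signs have the same law in both sequences. The two constant triples have probability $1/4$ each, and the four triples with one sign change have probability $1/8$ each.

Represent $\sigma^i$ as a function of a uniform predictor $W_i$, and put $f_i(z,w_i)=\int_0^z\sigma^i_{\lfloor Nt\rfloor}(w_i)\,dt$. Under independence, $GS_T(f_0)\ge1/24$, from the constant sequences alone. The range of $f_1(\cdot,w_1)$ has length at most $4\delta$, so $GS_T(f_1)\le4\delta^2$.

Draw $Z$ and put $b=\lfloor NZ\rfloor$. Given $Z$, draw a triple from the common law. Then draw $W_0$ and $W_1$ independently, each conditioned to have this triple at positions $b-1,b,b+1$. Add the predictor $B$, equal to $b$ plus an independent uniform variable. The joint law has a density, and each $W_i$ is uniform and independent of $Z$. Given any subset of the other predictors, the density of $Z$ is at most $N$.

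Almost surely, $f_1-f_0$ is constant in $z$ on $|z-Z|\le\delta$. Its value there is $(f_1-f_0)(b/N,W_0,W_1)$, which is a function of $(W_0,W_1,B)$. By (i), (iii$_\delta$) and (iv), the two independent instances have equal importance. Hence $c/24\le4C\delta^2$, as claimed.

For $\theta_\delta$, properties (i), (ii), (iii$_\delta$) and (iv) follow from its definition, and a sample average gives (v). For a function $\psi$ on $[0,1]$, put
$$A=\iint_{|s-t|\le\delta}\{\psi(s)-\psi(t)\}^2\,ds\,dt.$$
Centering $\psi$ gives $A\le8\delta\,\mathrm{Var}[\psi(Z)]$.

For the reverse bound, join $s$ to $t$ by the points $s_i=s+i(t-s)/N$. The map $(s,t)\mapsto(s_{i-1},s_i)$ has Jacobian $1/N$, and $|s_i-s_{i-1}|\le\delta$. By the Cauchy–Schwarz inequality,
$$2\,\mathrm{Var}[\psi(Z)]\le N\sum_{i=1}^N\iint\{\psi(s_i)-\psi(s_{i-1})\}^2\,ds\,dt\le N^3A.$$
Apply both bounds to $\psi=f(\cdot,W)$, divide by $2\delta$ and average over $W$. ∎

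## Appendix C: Proofs of Theorems 5 and 6

Let $\eta$ correspond to $\varepsilon=1/(200C)$ in (iii$^*$). Both proofs turn an estimator into a test of independence.

**Lemma 1.** Let $\theta$ be $C$-calibrated and satisfy (i) and (iii$^*$) on $\mathcal P$. Let $Z$ and $W$ be independent under $P_0\in\mathcal P$. Let $(f_0,f_1,P)$ be random, with normalized models and $P\in\mathcal P$, and suppose that:

1. always $GS_T(f_0,P_0)\ge1/20$ and $GS_T(f_1,P_0)\le1/(4k^2)$;
2. with probability at least $0.9$, there is a function $h(w)$ such that $f_0+h$ is normalized and $P(f_0+h\ne f_1)\le\eta$.

Suppose an estimator is always $\varepsilon$-accurate on the four instances $(f_i,P_0)$ and $(f_i,P)$. Write $\hat\theta^i$ for its output on the model $f_i$. Then one of the events $\{\hat\theta^0\ge9\varepsilon\}$ and $\{\hat\theta^1\le5\varepsilon\}$ changes in probability by more than $0.1$ when the sample is drawn from $P$ instead of $P_0$.

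*Proof.* Calibration gives $\theta(f_0,P_0)\ge10\varepsilon$ and $\theta(f_1,P_0)\le1/(64C)<4\varepsilon$. So each event has probability at least $0.9$ under $P_0$. If the conclusion fails, both occur under $P$ with probability at least $0.6$, and then $\hat\theta^0-\hat\theta^1\ge4\varepsilon$.

On the event in condition 2, properties (i) and (iii$^*$) give $|\theta(f_0,P)-\theta(f_1,P)|\le\varepsilon$. Thus $|\hat\theta^0-\hat\theta^1|\le3\varepsilon$ with probability at least $0.9\times0.8=0.72$. Since $0.6+0.72>1$, this is a contradiction. ∎

**Proof of Theorem 5.**

*Step 1: a random log-concave law.* Let $m=d-1$. Let $s\ge4$ be a constant, to be fixed in Step 4. Put
$$a=s^{-1/2},\qquad R^2=\frac{m-2}{5s},\qquad G(w)=e^{(|w|^2-R^2)/2},\qquad S=[0,1]\times\{|w|\le R\}.$$
Let $P_0$ have density $p_0\propto\exp\{-2(z-\tfrac12)^2-4sG(w)\}$ on $S$. It is log-concave, and $Z$ is independent of $W$. The density of $Z$ is symmetric about $1/2$ and lies in $[e^{-1/2},2]$. Hence $\mathrm{Var}(Z)\ge e^{-1/2}/12\ge1/20$.

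Let $\Pi$ be a Poisson process on $\mathbb R^m\times\mathbb R$ with intensity
$$\lambda(du,dt)=se^{-R^2/2}\,\mathcal N(0,I)(du)\,e^t\,dt.$$
This form of intensity is borrowed from Brown–Resnick processes (Kabluchko, Schlather and de Haan, 2009). For $x=(z,w)\in S$, put
$$H(x)=\{(u,t):t<az+\langle u,w\rangle\},\qquad\Lambda(x)=\lambda(H(x))=se^{az}G(w)\le2s.$$
The set $K=\{x\in S:\Pi\cap H(x)=\emptyset\}$ is closed and convex, and $\Pr(x\in K)=e^{-\Lambda(x)}$. Put $A=\int_Kp_0e^\Lambda$, so that $\mathbb EA=1$. Let $P_K$ have density $p_0e^\Lambda\mathbf 1_K/A$, and set $P_K=P_0$ if $A=0$.

To see that $P_K$ is log-concave, we check that
$$2(z-\tfrac12)^2+sG(w)(4-e^{az})$$
is convex on $S$. We have $G\le1$, $e^{az}\le2$ and $\nabla^2G=G(I+ww^{\mathsf T})$. In the direction $(\alpha,v)$, with $y=\langle w,v\rangle$, the Hessian form is therefore at least
$$2\alpha^2-4\sqrt s\,G|\alpha y|+2sGy^2\ge2\big(|\alpha|-\sqrt s\,G|y|\big)^2\ge0.$$

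*Step 2: two random points are rarely removed by the same constraint.* For independent $X,X'\sim P_0$, put $\Delta=\mathbb E\,\lambda(H(X)\cap H(X'))$. Bounding a minimum by an average gives
$$\lambda(H(x)\cap H(x'))\le2s\exp\{-R^2/2+|w+w'|^2/8\}\le2s\exp\{-R^2/4+\langle w,w'\rangle/4\}.$$
A coordinate $\xi$ of a uniform unit vector in $\mathbb R^m$ satisfies $\mathbb Ee^{t\xi}\le e^{t^2/(2m)}$. By rotation invariance, and since $R^2\le m$, we get $\mathbb Ee^{\langle W,W'\rangle/4}\le e^{R^4/(32m)}\le e^{R^2/32}$. Hence
$$\Delta\le2s\,e^{-R^2/5}=2s\,e^{-(d-3)/(25s)}. \tag{2}$$
Moreover,
$$\mathrm{Var}(A)=\mathbb E\big[e^{\lambda(H(X)\cap H(X'))}-1\big]\le e^{2s}\Delta. \tag{3}$$

*Step 3: the sample does not reveal the dependence.* Independently of $\Pi$, draw proposals $X_1,X_2,\dots$ from the density proportional to $p_0e^\Lambda$. This density is at most $e^{2s}p_0$. Accept $X_i$ if it lies in $K$. Given $K$ with $A>0$, the accepted points are independent draws from $P_K$.

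Now use a second acceptance rule. Write $H_i=H(X_i)$ and $O_i=H_i\cap\bigcup_{l<i}H_l$, and let $\Pi_1,\Pi_2,\dots$ be independent copies of $\Pi$. Accept $X_i$ if $\Pi$ has no point in $H_i\setminus O_i$ and $\Pi_i$ has no point in $O_i$. The sets $H_i\setminus O_i$ are disjoint. Given the proposals, these acceptances are therefore independent, with probabilities $e^{-\Lambda(X_i)}$. The accepted points are independent draws from $P_0$, and the acceptance rate is at least $e^{-2s}$.

The two rules can differ at $X_i$ only if $\Pi$ or $\Pi_i$ has a point in $O_i$. They differ among the first $N$ proposals with probability at most $N^2e^{4s}\Delta$. Take $N=\lceil20ne^{2s}\rceil$. By Markov's inequality, the second rule accepts fewer than $n$ of these proposals with probability at most $1/20$. Thus
$$d_{TV}\big(\mathbb E[P_K^{\,n}],\,P_0^{\,n}\big)\le\tfrac1{20}+441\,n^2e^{8s}\Delta.$$
By (2), this is at most $0.1$ when $n\le e^{d/(60s)}$ and $d$ is large.

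*Step 4: under $P_K$, the other predictors locate $Z$.* Under $P_0$, the variable $T=(R^2-|W|^2)/2$ has density proportional to $(R^2/2-t)^{m/2-1}\exp(-4se^{-t})$ on $[0,R^2/2]$. Its logarithmic derivative is at most $-(m-2)/R^2+4s=-s$. Shifting by one therefore gives
$$P_0\big(G(W)<1/e\big)=P_0(T>1)\le e^{-s}.$$

Let $L(w)=\sup\{z:(z,w)\in K\}$, with $L(w)=0$ if this set is empty. Put $\mathcal B=\{(z,w):\lfloor kL(w)\rfloor\ne\lfloor kz\rfloor\}$ and $\tau=s^{-1/4}$. The sets $H(z,w)$ increase with $z$. If $(z,w)\in K\cap\mathcal B$, then either $\lfloor k(z+\tau)\rfloor\ne\lfloor kz\rfloor$ or $(z+\tau,w)\in K$. Also, for $z+\tau\le1$,
$$\Pr\{(z+\tau,w)\in K\mid(z,w)\in K\}=e^{-\Lambda(z+\tau,w)+\Lambda(z,w)}\le e^{-\sqrt s\,\tau G(w)}.$$
It follows that
$$\mathbb E\int_{K\cap\mathcal B}p_0e^\Lambda=\int p_0(x)\Pr(x\in\mathcal B\mid x\in K)\,dx\le2ks^{-1/4}+e^{-s}+e^{-s^{1/4}/e}.$$

Fix $s$ so that the right side is at most $\eta/400$. By Markov's inequality, the integral over $K\cap\mathcal B$ exceeds $\eta/4$ with probability at most $0.01$. By (2), (3) and Chebyshev's inequality, $\Pr(A<1/2)\le0.01$ for large $d$. So $P_K(\mathcal B)\le\eta/2$ with probability at least $0.98$.

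Partition $\mathbb R^m$ into dyadic cubes of a common side. On each cube, let $b_K(w)\in\{0,\dots,k-1\}$ be a most probable value of $\lfloor kZ\rfloor$ under $P_K$. As the side tends to zero, martingale convergence shows that the error probability of $b_K(W)$ tends to that of the best predictor based on $W$. This limit is at most $P_K(\mathcal B)$. We can therefore fix a deterministic side such that, with probability at least $0.9$,
$$P_K\big(\lfloor kZ\rfloor\ne b_K(W)\big)\le\eta. \tag{4}$$

*Step 5: the two models.* Let $\xi_0(w)$ equal an independent fair sign on each cube, independently of $K$. Put $\xi_1=(-1)^{b_K}\xi_0$. With $\zeta$ as in Example 1, define
$$f_0=z\,\xi_0(w),\qquad f_1=\zeta(z)\,\xi_1(w).$$
Then $GS_T(f_0,P_0)=\mathrm{Var}(Z)\ge1/20$. Since $0\le\zeta\le1/k$, we also have $GS_T(f_1,P_0)\le1/(4k^2)$.

Put $h=\xi_1\zeta(b_K/k)-\xi_0b_K/k$, a function of $w$. The model $f_0+h$ is normalized, and it equals $f_1$ wherever $\lfloor kz\rfloor=b_K(w)$. By (4), both conditions of Lemma 1 hold with $P=P_K$.

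Given $K$ and the sample, each of $\xi_0$ and $\xi_1$ separately consists of independent fair signs. Each $f_i$ is therefore independent of the sample. By Step 3, if $n\le e^{d/(60s)}$, no event determined by one model and the sample changes in probability by more than $0.1$. Lemma 1 then rules out an $\varepsilon$-accurate estimator. This proves the theorem with $c=1/(60s)$. ∎

**Proof of Theorem 6.** Take $\omega_0$ and $\omega_1$ independent and uniform. The models in (1) are normalized. We have $GS_T(f_0,P_0)=1/12$. Since $\Phi$ takes values in $[0,1/2]$, we have $GS_T(f_1,P_0)\le1/(16k^2)$.

Put $z^*=U_1-U_0\bmod1$, which is a function of $W$, and $\tau=m^{-1/2}$. Modulo one, the Gaussian variables $U_0$ and $U_1-U_0$ have densities at most $2$. Hence the following hold together with $P_\omega$-probability tending to one, uniformly in $\omega$:

- $|e|\le\tau$;
- $\tau<z^*<1-\tau$;
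- $kU_0$ is at distance more than $k\tau$ from $\frac12\mathbb Z$.

On this event $Z=z^*+e$. For $z$ between $z^*$ and $Z$,
$$\partial f_1/\partial z=\varphi\big(kU_0-k(z-z^*)\big)=\varphi(kU_0).$$
Thus $f_1=f_0+h$ at $(Z,W)$, where $h(w)=f_1(z^*,w)-z^*\varphi(kU_0)$. The model $f_0+h$ is normalized. Both conditions of Lemma 1 therefore hold with $P=P_\omega$ for large $m$.

It remains to turn the two events of Lemma 1 into CLWE distinguishers. Suppose we are given challenge pairs $(w,t)$.

For the first event, choose $\omega_0$ ourselves. For each pair, draw a fresh $W_0$, and set $W_1=w$ and $Z=t-U_0\bmod1$. The resulting sample has law $P_\omega$ if the challenge is from CLWE, and law $P_0$ otherwise. Run the estimator on $f_0$, which requires only $\omega_0$.

For the second event, choose $\omega_1$ ourselves. For each pair, draw a fresh $W_1$, and set $W_0=w$ and $Z=U_1-t\bmod1$. Since $e$ is symmetric, the sample again has law $P_\omega$ or $P_0$. Run the estimator on $f_1$, which requires only $\omega_1$.

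If the estimator runs in polynomial time and is accurate for all large $m$, Lemma 1 shows that one of these two polynomial-time distinguishers has advantage above $0.1$ for infinitely many $m$. This contradicts the CLWE assumption. ∎
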